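# Expanding stable orthogonal Grothendieck polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg and Pawlowski asked whether the stable limit of every orthogonal Grothendieck polynomial is a nonnegative combination of $K$-theoretic Schur $Q$-functions. We show that the answer is no. Our main result is a four-term expansion for an infinite family of involutions, half of which give power series with negative monomial coefficients. We also prove that the expansion becomes finite and nonnegative for every involution once the underlying orbit closure is replaced by a resolution of singularities.

## 1 Introduction

This article concerns the $K$-theory classes of Borel orbit closures in the space of symmetric matrices. We begin with the definitions needed to state our results.

Let $\lambda=(\lambda_1>\lambda_2>\dots>0)$ be a strict partition with $\ell(\lambda)$ parts. A *set-valued shifted tableau* of shape $\lambda$ fills the positions $(i,j)$ with $1\le i\le j<i+\lambda_i$ by nonempty finite subsets of $\{1'<1<2'<2<\cdots\}$. The entries must weakly increase along rows and columns, with no primed number repeated in a row and no unprimed number repeated in a column. Ikeda and Naruse's *$K$-theoretic Schur $Q$-function* [IN] is
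$$GQ_\lambda:=\sum_T\beta^{|T|-|\lambda|}x^T,$$
where $|T|$ is the total number of entries and $x^T$ has one factor $x_i$ for each entry $i$ or $i'$.

Let $\mathsf M_n$ be the space of complex symmetric $n\times n$ matrices, and write $A_{[i][j]}$ for the upper left $i\times j$ corner of $A$. Identify an involution $z\in S_n$ with its permutation matrix and define
$$X_z:=\{A\in\mathsf M_n:\operatorname{rank}A_{[i][j]}\le\operatorname{rank}z_{[i][j]}\text{ for all }i,j\}.$$
This variety is the closure of the orbit of $z$ under the action $A\mapsto bAb^\top$ of the invertible lower triangular matrices. Its codimension $\hat\ell(z)$ is half the sum of the numbers of inversions and 2-cycles of $z$ [BC, MP].

Give the coordinate $A_{ij}$ the degree $t_it_j$. The *$K$-polynomial* $\mathcal K(E)$ of a finitely generated graded module $E$ is its Hilbert series multiplied by $\prod_{i\le j}(1-t_it_j)$. For a variety $X$ we write $\mathcal K(X)$ for the $K$-polynomial of its coordinate ring. Throughout, we set $t_i=1+\beta x_i$. The *orthogonal Grothendieck polynomial* of $z$ and its *stable limit* are
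$$\mathfrak G^{\mathsf O}_z:=(-\beta)^{-\hat\ell(z)}\mathcal K(X_z)\qquad\text{and}\qquad GQ_z:=\lim_{N\to\infty}\mathfrak G^{\mathsf O}_{1^N\times z}.$$
Here $1^N\times z$ fixes $1,\dots,N$ and sends $N+i\mapsto N+z(i)$, and the limit is coefficientwise. These were defined by Marberg and Pawlowski [MP], following Wyser and Yong [WY]. The polynomial $\mathfrak G^{\mathsf O}_z$ also represents the class of an orthogonal group orbit closure in the flag variety.

One of the open problems in [MP, §5] asks whether $GQ_z$ is always an $\mathbb N[\beta]$-linear combination of the $GQ_\lambda$. This holds after setting $\beta=0$ [HMP]. It also holds when $z$ is *vexillary*, that is, $2143$-avoiding, since then $GQ_z$ is a single $GQ_\lambda$ [MP]. The corresponding statement for the symplectic group is true [M]. Later work on $\mathfrak G^{\mathsf O}_z$ has concentrated on the vexillary case [MSc, MW].

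Our first main result answers this question negatively. For $a\ge1$ let
$$z_a:=(1,a+1)\,(a+2,2a+2)\prod_{j=2}^a(j,a+1+j)\in S_{2a+2},$$
so that $z_1=2143$ and $z_2=351624$ in one-line notation.

**Theorem 1.1.** For every $a\ge1$ we have
$$GQ_{z_a}=2\,GQ_{(a+1,\dots,2)}+\beta\, GQ_{(a+1,\dots,2,1)}-(-\beta)^a\left(GQ_{(a+2,\dots,3)}+\beta\, GQ_{(a+2,\dots,3,1)}\right),$$
where the dots indicate consecutive parts. More precisely, for each $N\ge0$, the right side and $\mathfrak G^{\mathsf O}_{1^N\times z_a}$ agree after setting $x_i=0$ for all $i>N+a$.

For example,
$$GQ_{351624}=2\,GQ_{(3,2)}+\beta\, GQ_{(3,2,1)}-\beta^2GQ_{(4,3)}-\beta^3GQ_{(4,3,1)}.$$
The negative terms survive the expansion into monomials.

**Corollary 1.2.** If $a$ is even, then $GQ_{z_a}$ and $\mathfrak G^{\mathsf O}_{z_a}$ both have a negative monomial coefficient.

*Proof.* Let $e:=x_1\cdots x_a$ and $D:=\prod_{1\le i\le j\le a}(x_i+x_j+\beta x_ix_j)$, and set $x_i=0$ for $i>a$. By Theorem 1.1 and Lemma 2.2(c) below, both power series become $(2e-\beta^ae^2)D$. The term of highest degree in this polynomial is $-\beta^{a(a+3)/2}e^{a+3}$. ∎

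Thus $GQ_z$ need not expand positively in Schur functions, stable Grothendieck polynomials, or $K$-theoretic Schur $P$-functions either. Likewise, $\mathfrak G^{\mathsf O}_z$ need not expand positively in Grothendieck polynomials, although it does when $z$ is vexillary [MW].

Our second main result shows that the singularities of the orbit closures are the only obstruction. Choose a torus-equivariant resolution $\widetilde X_z\to X_z$ and define
$$\widetilde{\mathfrak G}_z:=(-\beta)^{-\hat\ell(z)}\sum_i(-1)^i\,\mathcal K\big(H^i(\widetilde X_z,\mathcal O)\big)\qquad\text{and}\qquad\widetilde{GQ}_z:=\lim_{N\to\infty}\widetilde{\mathfrak G}_{1^N\times z}.$$
The power series $\widetilde{\mathfrak G}_z$ does not depend on the resolution. It equals $\mathfrak G^{\mathsf O}_z$ when $X_z$ has rational singularities.

**Theorem 1.3.** Let $z\in S_n$ be any involution. Both stable limits exist, and there are unique integers $c_{z\lambda}$ and $\tilde c_{z\lambda}$, indexed by the strict partitions with $|\lambda|\ge\hat\ell(z)$, such that
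$$GQ_z=\sum_\lambda c_{z\lambda}\,\beta^{|\lambda|-\hat\ell(z)}GQ_\lambda\qquad\text{and}\qquad\widetilde{GQ}_z=\sum_\lambda\tilde c_{z\lambda}\,\beta^{|\lambda|-\hat\ell(z)}GQ_\lambda .$$
Moreover:

(a) $\tilde c_{z\lambda}\ge0$ for all $\lambda$, and $\tilde c_{z\lambda}=0$ if $\lambda_1>n$;

(b) $c_{z\lambda}\ge\tilde c_{z\lambda}$ if $|\lambda|\le\hat\ell(z)+1$.

So the question in [MP] has a positive answer whenever the varieties $X_{1^N\times z}$ all have rational singularities. For arbitrary $z$, a negative term cannot occur before $\beta^2$, and $z=351624$ attains this bound.

Our calculation uses the method by which Chiu and Marberg [CM] expanded $GQ_\lambda$ in $K$-theoretic Schur $P$-functions. They allow arbitrary exponents in the symmetrization formula of Ikeda and Naruse, split off the variables belonging to a run of consecutive parts, and remove the terms that are not partitions by an antisymmetry. We recall this in Section 2. In Section 3 we put the class of $X_{1^N\times z_a}$ into the same form and prove Theorem 1.1. Section 4 proves Theorem 1.3, using a vanishing argument of Brion [Br]. Section 5 describes what remains open.

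## 2 Preliminaries

Let $x\oplus y:=x+y+\beta xy$ and $x\ominus y:=\frac{x-y}{1+\beta y}$, so that
$$1-t_it_j=-\beta(x_i\oplus x_j)\qquad\text{and}\qquad1-t_i/t_j=-\beta(x_i\ominus x_j).\tag{2.1}$$
Fix a positive integer $M$ and set $Z_i:=(2+\beta x_i)\prod_{j=i+1}^M\frac{x_i\oplus x_j}{x_i\ominus x_j}$. For $r\le M$ and a polynomial $f$ symmetric in $x_{r+1},\dots,x_M$, define
$$\Sigma_r(f):=\frac1{(M-r)!}\sum_{w\in S_M}w(fZ_1\cdots Z_r).$$
The permutations fix $\beta$ and all $x_i$ with $i>M$. We put $\Sigma_r:=0$ if $r>M$.

**Theorem 2.1** (See [IN, Def. 2.1 and Thm. 9.1]). If $\lambda$ is strict with $r$ parts, then $GQ_\lambda(x_1,\dots,x_M)=\Sigma_r(x^\lambda)$.

Fix $1\le a\le M$. Let $\delta:=(a,\dots,2,1)$, and let $e$ and $D$ be as in the proof of Corollary 1.2. Define $q:=GQ_{(1)}(x_{a+1},\dots,x_M)$. The tableau formula gives
$$1+\beta q=t_{a+1}^2\cdots t_M^2.\tag{2.2}$$
Parts (a) and (b) of the next lemma are the cases we need of [CM, Lemmas 3.1 and 3.2].

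**Lemma 2.2.**

(a) If $f\in\mathbb Z[\beta][x_1,\dots,x_a]$, then $\Sigma_a(fq)=\Sigma_{a+1}(fx_{a+1})$.

(b) If $i<r$ and $f\in\mathbb Z[\beta][x_1,\dots,x_r]$ is symmetric in $x_i,x_{i+1}$, then $\Sigma_r((1+\beta x_i)f)=0$.

(c) If $g$ is invariant under $S_a\times S_{M-a}$, then
$$\Sigma_a(x^\delta g)=\sum_{w\in S_M/(S_a\times S_{M-a})}w\Bigg(gD\prod_{i\le a<j\le M}\frac{x_i\oplus x_j}{x_i\ominus x_j}\Bigg).$$

*Proof.* For (a), expand $q$ by Theorem 2.1 and note that $fZ_1\cdots Z_a$ is symmetric in $x_{a+1},\dots,x_M$. For (b), the transposition $(i,i+1)$ negates $(1+\beta x_i)Z_1\cdots Z_r$. For (c), sum over $S_a$ first and use the Vandermonde identity $\det\big(x_i^{a-j}t_i^{j-1}\big)_{i,j\le a}=\prod_{i<j\le a}(x_i-x_j)$. ∎

We also need some classical facts, for which see [W, Chapters 2, 4 and 6]. Let $V$ be a vector space with character $t_1+\dots+t_M$, and write $\mathbb S_\mu$ for a Schur functor. The coordinate ring of $\mathsf M_M$ is
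$$R_0:=\operatorname{Sym}(\mathbb S_2V)=\bigoplus_\mu\mathbb S_{2\mu}V.$$
The $k\times k$ minors span $\mathbb S_{(2^k)}V$. For $k\geq 1$ they generate the prime ideal $\mathfrak a_k:=\bigoplus_{\ell(\mu)\ge k}\mathbb S_{2\mu}V$, and we set $\mathfrak a_0:=R_0$.

Let $N:=M-a$, and let $0\to\mathcal U\to V\to\mathcal Q\to0$ be the tautological sequence on the Grassmannian of rank $N$ quotients of $V$. Suppose $\mu\in\mathbb N^N$ and $\nu\in\mathbb N^a$ have weakly decreasing concatenation $(\mu,\nu)$. The Borel–Weil–Bott theorem then gives
$$H^0(\mathbb S_\mu\mathcal Q\otimes\mathbb S_\nu\mathcal U)=\mathbb S_{(\mu,\nu)}V\qquad\text{and}\qquad H^{>0}(\mathbb S_\mu\mathcal Q\otimes\mathbb S_\nu\mathcal U)=0.\tag{2.3}$$

## 3 Expansions

Continue to write $M=N+a$. For $r\in\{1,2\}$ let $R_r:=R_0\otimes\operatorname{Sym}(V\otimes\mathbb C^r)$. This is the polynomial ring in the entries of a symmetric $M\times M$ matrix $A_0$ and an $M\times r$ matrix $B$, where $B_{is}$ has degree $t_it_{M+s}$.

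Let $J_r\subset R_r$ be the ideal generated by the minors of size $N+1$ of $[A_0\,|\,B]$ that use at most one column of $B$. Laplace expansion shows that
$$\mathfrak a_{N+1}R_r\subseteq J_r\subseteq\mathfrak a_NR_r.$$
On the Grassmannian, define $\mathcal A_r:=\operatorname{Sym}(\mathbb S_2\mathcal Q\oplus\mathcal Q\otimes\mathbb C^r)$ and $\mathcal L:=(\det\mathcal Q)^{\otimes2}$.

**Lemma 3.1.** There are graded isomorphisms
$$\mathfrak a_NR_r/J_r\cong H^0(\mathcal L\otimes\mathcal A_r)\quad\text{for }r\in\{1,2\}\qquad\text{and}\qquad R_1/J_1\cong H^0(\mathcal A_1).$$
In particular, $J_1$ is prime.

*Proof.* Let $\mathcal F:=\mathcal L\otimes\operatorname{Sym}(\mathbb S_2\mathcal Q)=\bigoplus_{\ell(\mu)=N}\mathbb S_{2\mu}\mathcal Q$, so that $H^0(\mathcal F)=\mathfrak a_N/\mathfrak a_{N+1}$. The sheaf $\mathcal L\otimes\mathcal A_r$ has a Koszul resolution with terms
$$\textstyle\bigwedge^j(\mathcal U\otimes\mathbb C^r)\otimes\mathcal F\otimes\operatorname{Sym}(V\otimes\mathbb C^r).$$
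Each $\mathbb S_\nu\mathcal U$ occurring in the first factor has $\nu_1\le r\le2$, while all $N$ parts of $2\mu$ are at least $2$. By (2.3), the terms have no higher cohomology. Hence the sequence
$$H^0(\mathcal U\otimes\mathcal F)\otimes\mathbb C^r\otimes\operatorname{Sym}(V\otimes\mathbb C^r)\to\mathfrak a_NR_r/\mathfrak a_{N+1}R_r\to H^0(\mathcal L\otimes\mathcal A_r)\to0$$
is exact.

We have $H^0(\mathcal U\otimes\mathcal F)=\bigoplus_{\ell(\mu)=N}\mathbb S_{(2\mu,1)}V$. This module is torsion-free over $R_0/\mathfrak a_{N+1}$, so products of highest weight vectors are nonzero in it. It is therefore generated by $\mathbb S_{(2^N,1)}V$. This summand maps onto the unique copy of $\mathbb S_{(2^N,1)}V$ in $\mathbb S_{(2^N)}V\otimes V$, which is the span of the minors using one given column of $B$. This proves the first isomorphism.

By (2.3), the restriction map $R_1\to H^0(\mathcal A_1)$ is surjective. Its kernel is the sum of the $GL(V)$-isotypic components with more than $N$ rows, so it contains the generators of $J_1$. By Pieri's rule, the kernel lies in $\mathfrak a_NR_1$. The first isomorphism shows that $\mathfrak a_NR_1/J_1$ has no components with more than $N$ rows, so the kernel equals $J_1$.

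Finally, $H^0(\mathcal A_1)$ is a domain, since it is the ring of functions on a vector bundle over the Grassmannian. ∎

Let $p(y):=\prod_{i\le a}(x_i\oplus y)$.

**Lemma 3.2.** For $r\in\{1,2\}$ and $\epsilon\in\{0,1\}$ we have
$$\mathcal K\big(H^0(\mathcal L^{\otimes\epsilon}\otimes\mathcal A_r)\big)=(-\beta)^{\binom{a+1}2+ra}\;\Sigma_a\Big(x^\delta(1+\beta q)^\epsilon\prod_{s=1}^rp(x_{M+s})\Big).$$

*Proof.* There is no higher cohomology by (2.3), so we may compute each graded piece by localization at the torus-fixed points. The point at which $\mathcal U$ has character $t_1+\dots+t_a$ contributes
$$\prod_{a<j\le M}t_j^{2\epsilon}\prod_{i\le j\le a}(1-t_it_j)\prod_{i\le a,\ s\le r}(1-t_it_{M+s})\prod_{i\le a<j\le M}\frac{1-t_it_j}{1-t_i/t_j}$$
to the $K$-polynomial. Now apply (2.1), (2.2) and Lemma 2.2(c). ∎

Write a matrix in $\mathsf M_{M+2}$ in block form as $\left[\begin{smallmatrix}A_0&B\\B^\top&C\end{smallmatrix}\right]$, so that $R:=R_2[C]$ is the coordinate ring of $\mathsf M_{M+2}$. Let $GL_2$ act on the last two rows and columns. Define
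$$Y:=\{A\in\mathsf M_{M+2}:\operatorname{rank}A_{[M+1][M+1]}\le N\}\qquad\text{and}\qquad X:=GL_2\cdot Y,$$
and set $c:=a(a+3)/2$.

**Lemma 3.3.** We have $\mathfrak G^{\mathsf O}_{1^N\times z_a}=(-\beta)^{-c}\mathcal K(X)$.

*Proof.* The set $X$ consists of the bilinear forms that have rank at most $N$ on some hyperplane $H$ with $\mathbb C^M\subset H\subset\mathbb C^{M+2}$. It is therefore closed, irreducible, and stable under the lower triangular group. Since $Y$ has codimension $\binom{a+2}2=c+1$ and $H$ varies in a projective line, $X$ has codimension at least $c$.

The matrix $1^N\times z_a$ has rank $N$ on the rows and columns indexed by $\{1,\dots,M,M+2\}$. Hence $X_{1^N\times z_a}$ lies in the preimage of $X$ under $A\mapsto A_{[M+2][M+2]}$. The involution $z_a$ has $a^2+2a-1$ inversions and $a+1$ two-cycles, so $\hat\ell(1^N\times z_a)=c$. The containment is therefore an equality. Adjoining variables does not change a $K$-polynomial, so the lemma follows. ∎

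Abbreviate $t:=t_{M+1}$ and $t':=t_{M+2}$, and let
$$\chi(f):=\frac{t'f(t,t')-tf(t',t)}{t'-t}.$$
The first term in the next lemma is what a divided difference recursion would predict for $\mathcal K(X)$. The second term is the source of the negative coefficients.

**Lemma 3.4.** We have
$$\mathcal K(Y)=\mathcal K(R_1/J_1)-t^2\,\mathcal K(\mathfrak a_NR_1/J_1)$$
and
$$\mathcal K(X)=\chi(\mathcal K(Y))-tt'\,\mathcal K(\mathfrak a_NR_2/J_2).$$

*Proof.* Let $I\subset R$ be the ideal of $Y$, and let $J:=J_1R$, where $J_1$ is formed from the first column $u$ of $B$. The ideal $I$ is generated by $J$ together with the minors of size $N+1$ of $A_{[M+1][M+1]}$ that use both the last row and the last column.

At a general point of the zero set of $J$, the matrix $A_0$ has rank $N$ and $u=A_0w$ for some vector $w$. The quantity $\sigma:=C_{11}-w^\top A_0w$ is a well-defined nonzero rational function of degree $t^2$ on this zero set. Subtracting $\sigma$ from the last diagonal entry of $A_{[M+1][M+1]}$ leaves a matrix of rank $N$. Hence each extra generator of $I$ equals $\sigma$ times the corresponding $N\times N$ minor of $A_0$. Since $J$ is prime, multiplication by $\sigma$ is an isomorphism
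$$\mathfrak a_NR/J\xrightarrow{\ \sim\ }I/J.\tag{3.1}$$
This proves the first identity.

Let $G_0\subset GL_2$ be the Borel subgroup that preserves $Y$. For a rational $G_0$-module $E$, write $H^i(E)$ for the cohomology of the associated bundle on $\mathbb P^1=GL_2/G_0$. The Euler characteristic acts on characters by $\chi$. The functor $H^1$ is right exact, and $GL_2$-modules may be factored out of $H^i$.

Let $\ell\subset\mathbb C^2$ be the $G_0$-stable line. It has character $t$ and corresponds to $\mathcal O(-1)$. Thus $H^1(\ell)=0$, while $H^1(\ell^{\otimes2})$ is one-dimensional with character $tt'$.

The module $H^0(I)=\bigcap_{g\in GL_2}gI$ is the ideal of $X$. Therefore
$$\mathcal K(X)=\chi(\mathcal K(Y))-\mathcal K(H^1(I)),$$
and it remains to find $H^1(I)$.

The minors of size $N+1$ of $[A_0\,|\,B]$ that use no column of $B$ span a trivial $GL_2$-module $E_0$. Those that use exactly one column span a module $E_1\otimes\mathbb C^2$, where $GL_2$ acts trivially on $E_1$. The ideal $J$ is a quotient of $R\otimes(E_0\oplus E_1\otimes\ell)$, so $H^1(J)=0$. As $\sigma$ is a $G_0$-eigenvector, (3.1) gives
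$$H^1(I)\cong H^1(I/J)\cong H^1(\ell^{\otimes2}\otimes\mathfrak a_NR/J).$$

The module $\mathfrak a_NR/J$ is the cokernel of the composition
$$R\otimes E_1\otimes\ell\to R\otimes E_1\otimes\mathbb C^2\to\mathfrak a_NR/\mathfrak a_{N+1}R.$$
Tensor this with $\ell^{\otimes2}$ and apply $H^1$. The first arrow becomes surjective, because $\ell^{\otimes2}\otimes(\mathbb C^2/\ell)$ has degree $-1$. The second arrow is $GL_2$-equivariant, with cokernel $\mathfrak a_NR/J_2R$. We conclude that
$$H^1(I)\cong H^1(\ell^{\otimes2})\otimes\mathfrak a_NR/J_2R,$$
which proves the second identity. ∎

*Proof of Theorem 1.1.* By Lemmas 3.1, 3.2 and 3.4, we have $\mathcal K(Y)=(-\beta)^cf(t)$, where
$$f(t):=\Sigma_a\Big(x^\delta\,p(x_{M+1})\,\big(1-t^2(1+\beta q)\big)\Big).$$
Setting $x_{M+1}=x_{M+2}=0$ means setting $t=t'=1$, which turns $\chi(f)$ into $f(1)-f'(1)$. Since $p(0)=e$ and $\frac{d}{dt}=\beta^{-1}\frac d{dx_{M+1}}$, we obtain
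$$f(1)-f'(1)=\Sigma_a\Big(x^\delta\big(2e+\beta eq+p'(0)\,q\big)\Big),\qquad p'(0)=\sum_{i=1}^a(1+\beta x_i)\frac e{x_i}.$$

Let $\delta^+:=(a+1,\dots,2,1)$. By Lemma 2.2(a),
$$\Sigma_a\big(x^\delta p'(0)\,q\big)=\sum_{i=1}^a\Sigma_{a+1}\big((1+\beta x_i)\,x^{\delta^+}/x_i\big).$$
The monomial $x^{\delta^+}/x_i$ is symmetric in $x_i$ and $x_{i+1}$, so every term of this sum vanishes by Lemma 2.2(b). Lemma 2.2(a) and Theorem 2.1 then give
$$f(1)-f'(1)=2\,GQ_{(a+1,\dots,2)}+\beta\,GQ_{(a+1,\dots,2,1)}$$
in the variables $x_1,\dots,x_M$.

In the same way, at $t=t'=1$ we have
$$\begin{aligned}(-\beta)^{-c}\,\mathcal K(\mathfrak a_NR_2/J_2)&=(-\beta)^a\,\Sigma_a\big(x^\delta e^2(1+\beta q)\big)\\&=(-\beta)^a\big(GQ_{(a+2,\dots,3)}+\beta\,GQ_{(a+2,\dots,3,1)}\big).\end{aligned}$$
By Lemmas 3.3 and 3.4, the difference of these two expressions is $\mathfrak G^{\mathsf O}_{1^N\times z_a}(x_1,\dots,x_M,0,0)$. Now let $N\to\infty$. ∎

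**Example 3.5.** If $a=1$ and $N=0$, then Lemma 3.4 simplifies to $\mathcal K(X)=(1-t_1^2)(1-t_1^2t_2^2t_3^2)$. This is as expected, since $X_{2143}$ is the complete intersection $A_{11}=\det A_{[3][3]}=0$.

**Remark.** The dependence on the parity of $a$ has a geometric explanation. Take $N=0$ and fix an invertible $C$. Then $A\in X$ exactly when $A_0=0$ and $B$ annihilates one of the two isotropic lines of $C$. This slice consists of two $a$-dimensional linear spaces meeting in a point. Their intersection is subtracted in $K$-theory, and this is the wrong sign when $a$ is even. Orthogonal orbit closures that fail to be normal or Cohen–Macaulay were first found by Pin [P].

## 4 Resolved analogues

Let $\Lambda_m$ be the Grassmannian of Lagrangian subspaces of $\mathbb C^m\oplus\mathbb C^m$. We identify $\mathsf M_m$ with the open subset of $\Lambda_m$ consisting of graphs. Let
$$E_k:=\{(0,\zeta):\zeta_1=\dots=\zeta_{k-1}=0\}.$$
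For each strict partition with $\lambda_1\le m$, the Schubert variety
$$\Omega_\lambda:=\{L\in\Lambda_m:\dim(L\cap E_{\lambda_i})\ge i\text{ for all }i\le\ell(\lambda)\}$$
has codimension $|\lambda|$ and rational singularities [BK]. The classes $\mathcal O_\lambda$ of the structure sheaves of these varieties form a basis of $K(\Lambda_m)$.

For an irreducible subvariety $Y\subseteq\Lambda_m$ with a resolution $\pi:\widetilde Y\to Y$, define $\langle Y\rangle:=[R\pi_*\mathcal O_{\widetilde Y}]$. We get the same class from any proper birational map whose source has rational singularities. In particular, $\langle\Omega_\lambda\rangle=\mathcal O_\lambda$.

Brion [Br] proved the following for $[\mathcal O_Y]$ when $Y$ has rational singularities. His argument gives the form we need, and we repeat it for completeness.

**Lemma 4.1.** If $Y$ has codimension $k$, then the coefficient of $\mathcal O_\lambda$ in $\langle Y\rangle$ lies in $(-1)^{|\lambda|-k}\,\mathbb N$.

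*Proof.* Let $\theta:Z\to\Lambda_m$ be a Bott–Samelson resolution of the opposite Schubert variety of dimension $|\lambda|$, and let $\partial Z$ be its normal crossing boundary. The coefficient of $\mathcal O_\lambda$ in any class $\alpha$ is the Euler characteristic of $\theta^*\alpha\cdot[\mathcal O_Z(-\partial Z)]$ [Br].

Replace $\theta$ by a general translate and let $F:=\widetilde Y\times_{\Lambda_m}Z$. By Kleiman transversality, $F$ is either empty or smooth of pure dimension $d=|\lambda|-k$. Moreover, the preimage $\partial F$ of $\partial Z$ is a normal crossing divisor, and $F\to\Lambda_m$ is generically finite on each component. The coefficient we want is the Euler characteristic of $\mathcal O_F(-\partial F)$.

The boundary of a Schubert variety is the support of a hyperplane section. Hence $\partial F$ is the support of a nef and big effective divisor $\Delta$, and $\partial F=\lceil\varepsilon\Delta\rceil$ for small rational $\varepsilon>0$. The Kawamata–Viehweg theorem gives $H^i(F,\mathcal O_F(-\partial F))=0$ for $i<d$, which proves the lemma. ∎

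Fix an involution $z\in S_n$. For $m\ge n$, let $Y_m$ be the closure in $\Lambda_m$ of $\{A\in\mathsf M_m:A_{[n][n]}\in X_z\}$.

**Lemma 4.2.** The Schubert expansion of $\langle Y_m\rangle$ is the same as that of $\langle Y_n\rangle$. In particular, it involves only partitions with $\lambda_1\le n$.

*Proof.* Let $E:=E_{n+1}$, and identify $\Lambda_n$ with the set of Lagrangian subspaces $L'\in\Lambda_m$ containing $E$. On the open set where $L\cap E=0$, the formula $\psi(L):=(L\cap E^\perp)+E$ defines a surjection to $\Lambda_n$. This map extends $A\mapsto A_{[n][n]}$. Define
$$\Gamma:=\{(L,L')\in\Lambda_m\times\Lambda_n:\dim(L\cap L')\ge n\},$$
with projections $\rho:\Gamma\to\Lambda_m$ and $\tau:\Gamma\to\Lambda_n$. Over the domain of $\psi$, the variety $\Gamma$ is the graph of $\psi$. The map $\tau$ is a locally trivial bundle whose fiber is a Schubert variety.

Let $Y\subseteq\Lambda_n$ be irreducible. Then $\widetilde Y\times_{\Lambda_n}\Gamma$ is irreducible, has rational singularities, and maps birationally onto the closure of $\psi^{-1}(Y)$. By flat base change,
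$$\rho_*\tau^*\langle Y\rangle=\big\langle\overline{\psi^{-1}(Y)}\big\rangle.$$
If $Y=Y_n$, then this closure is $Y_m$. If $Y$ is the Schubert variety of $\lambda$ in $\Lambda_n$, then the closure is the Schubert variety of $\lambda$ in $\Lambda_m$. Since $\rho_*\tau^*$ is linear, the lemma follows. ∎

It remains to compare $K(\Lambda_m)$ with symmetric functions.

**Lemma 4.3.** Let $N\ge m\ge n$, and write $[\mathcal O_{Y_m}]=\sum_\lambda(-1)^{|\lambda|-\hat\ell(z)}b_\lambda\,\mathcal O_\lambda$. After setting $x_i=0$ for $i>N$, the power series
$$\mathfrak G^{\mathsf O}_{1^N\times z}\qquad\text{and}\qquad\sum_\lambda b_\lambda\,\beta^{|\lambda|-\hat\ell(z)}GQ_\lambda$$
agree in all degrees at most $m$ in the $x$-variables. The same holds with $\langle Y_m\rangle$ and $\widetilde{\mathfrak G}_{1^N\times z}$ in place of $[\mathcal O_{Y_m}]$ and $\mathfrak G^{\mathsf O}_{1^N\times z}$.

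*Proof.* Write $A\in\mathsf M_{N+m}$ as $\left[\begin{smallmatrix}A_0&B\\B^\top&C\end{smallmatrix}\right]$, where $A_0$ now has size $N$. Let $U$ be the open set on which $[A_0\,|\,B]$ has rank $N$. Its complement has codimension $m+1$. Define $\phi:U\to\Lambda_m$ by
$$\phi(A):=\{(\xi,\ B^\top\eta+C\xi):A_0\eta+B\xi=0\}.$$
This is the symplectic reduction of the graph of $A$ along a fixed isotropic subspace, so $\phi$ is smooth. It is invariant under the torus $T$ that scales the first $N$ rows and columns.

We have $\phi(A)\in\mathsf M_m$ exactly when $A_0$ is invertible, and then $\phi(A)=C-B^\top A_0^{-1}B$. Comparing the ranks of corners of $A$ with those of this Schur complement, and then taking closures, shows that
$$\phi^{-1}(Y_m)=X_{1^N\times z}\cap U.$$
Smooth base change preserves reduced subschemes and resolutions. Thus $\phi^*[\mathcal O_{Y_m}]$ and $\phi^*\langle Y_m\rangle$ are the restrictions to $K_T(U)$ of the classes defining $\mathfrak G^{\mathsf O}_{1^N\times z}$ and $\widetilde{\mathfrak G}_{1^N\times z}$.

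Next we compute $\phi^*\mathcal O_\lambda$. Let $r:=\ell(\lambda)$. The space $\phi(A)\cap E_k$ is isomorphic to the space of vectors in $\mathbb C^N$ that are $A$-orthogonal to $\mathbb C^{N+k-1}$. Consider the pairs consisting of a matrix $A$ and a flag $K_1\subset\dots\subset K_r\subseteq\mathbb C^N$ with $\dim K_i=i$, such that each $K_i$ is $A$-orthogonal to $\mathbb C^{N+\lambda_i-1}$. These pairs form a vector bundle over a partial flag variety. Over $U$, this bundle is a resolution of $\phi^{-1}(\Omega_\lambda)$, which has rational singularities.

By localization, the pushforward of its structure sheaf to $\mathsf M_{N+m}$ has $T$-equivariant class
$$\frac{(-\beta)^{|\lambda|}}{(N-r)!}\sum_{w\in S_N}w\Bigg(\prod_{i=1}^rx_i^{\lambda_i-1}(x_i\oplus x_i)\prod_{j=i+1}^N\frac{x_i\oplus x_j}{x_i\ominus x_j}\Bigg).$$
By Theorem 2.1 this is $(-\beta)^{|\lambda|}GQ_\lambda(x_1,\dots,x_N)$, and it restricts to $\phi^*\mathcal O_\lambda$.

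Finally, the kernel of $K_T(\mathsf M_{N+m})\to K_T(U)$ is spanned by classes of sheaves supported in codimension at least $m+1$. The $K$-polynomial of such a sheaf vanishes to order at least $m+1$ at $t_1=\dots=t_N=1$ [MS, Chapter 8]. Both assertions follow. ∎

*Proof of Theorem 1.3.* The lowest term of $GQ_\lambda$ is the Schur $Q$-function of $\lambda$, and these are linearly independent in $N$ variables when $\ell(\lambda)\le N$. So Lemma 4.3 shows that the coefficient $b_\lambda$ does not depend on $m$ once $m\ge\max(n,|\lambda|)$. It then shows that $GQ_z$ exists and has a unique expansion of the stated form, with $c_{z\lambda}=b_\lambda$. The same argument applies to $\widetilde{GQ}_z$. Part (a) now follows from Lemmas 4.1 and 4.2.

For part (b), let $\pi:\widetilde Y\to Y_m$ be a resolution and let $\mathcal C:=\pi_*\mathcal O_{\widetilde Y}/\mathcal O_{Y_m}$. The higher direct images of $\mathcal O_{\widetilde Y}$ are supported in codimension at least two in $Y_m$. Hence
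$$[\mathcal O_{Y_m}]\equiv\langle Y_m\rangle-[\mathcal C]$$
modulo the classes $\mathcal O_\lambda$ with $|\lambda|\ge\hat\ell(z)+2$.

The sheaf $\mathcal C$ is supported on a proper closed subset of $Y_m$, and effective cycles have nonnegative Schubert coefficients. So, modulo the same classes, $[\mathcal C]$ is a nonnegative combination of the $\mathcal O_\lambda$ with $|\lambda|=\hat\ell(z)+1$. For these $\lambda$ the Schubert coefficients of $[\mathcal O_{Y_m}]$ and $\langle Y_m\rangle$ are $-c_{z\lambda}$ and $-\tilde c_{z\lambda}$, so $c_{z\lambda}\ge\tilde c_{z\lambda}$. For $|\lambda|=\hat\ell(z)$ the two coefficients are equal. ∎

## 5 Conjectural extensions

Theorem 1.3 bounds the partitions that occur in $\widetilde{GQ}_z$. We have not proved any such bound for $GQ_z$, so for general $z$ we know its expansion only as a formal sum. The vexillary case and Theorem 1.1 are consistent with the following.

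**Conjecture 5.1.** If $z\in S_n$ is an involution, then $c_{z\lambda}=0$ whenever $\lambda_1>n$.

The negative terms in Theorem 1.1 arise because two branches of $X_z$ meet. We do not know whether the normalization of $X_z$ always has rational singularities. If it does, then $\widetilde{\mathfrak G}_z$ is the class of the normalization, and every negative coefficient in $GQ_z$ is caused by non-normality. It also remains open to find a combinatorial rule for the nonnegative integers $\tilde c_{z\lambda}$.
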